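\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title{\textbf{A short proof of the criteria for local times, upcrossing times and weak cutpoints of a spatially inhomogeneous random walk}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-1.5cm}

\begin{center}
\begin{minipage}[c]{12cm}
\begin{center}\textbf{Abstract}\end{center}
In this paper, we give a short proof of the criteria of H.-M. Wang and L. Wang which decide whether a nearest neighbor random walk on the half line has infinitely many weak cutpoints, or infinitely many sites with a prescribed local time and/or upcrossing time. For ordinary cutpoints, both halves of the criterion come from one identity for the last cutpoint. All other cases then follow by prescribing a bounded number of steps of the walk. The proof uses no joint distribution of local times and no second moment estimate. It also removes the monotonicity and growth assumptions from the criteria, and confirms a conjecture of Cs\'aki, F\"oldes and R\'ev\'esz on strong cutpoints.
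\end{minipage}
\end{center}

\section{Introduction}\label{s1}

We are concerned with the sites which a transient random walk on $\mathbb Z_+=\{0,1,2,\dots\}$ visits or crosses only a few times. Let $p_0=1,$ $q_0=0,$ and for $k\ge1$ let $p_k\in(0,1)$ and $q_k=1-p_k.$ The walk $X=\{X_n\}_{n\ge0}$ is the Markov chain with $X_0=0$ which moves from $k$ to $k+1$ with probability $p_k$ and from $k$ to $k-1$ with probability $q_k.$ Put $\rho_k=q_k/p_k$ for $k\ge1$ and
\[
 D(n)=1+\sum_{j=1}^\infty\rho_{n+1}\cdots\rho_{n+j},\quad n\ge0.
\]
It is classical that $X$ is transient if and only if $D(n)<\infty$ for one, and hence every, $n$ (see Chung \cite[Part I, \S 12]{c}).

\begin{definition}
The local time $\xi(x)$ is the total number of visits of $X$ to $x,$ and the upcrossing time $\xi(x,\uparrow)$ is its total number of steps from $x$ to $x+1.$ A site $x$ is a \emph{cutpoint} if $\xi(x,\uparrow)=1$ and a \emph{strong cutpoint} if $\xi(x)=1.$ It is a \emph{weak cutpoint} if there is a time $k$ with $X_k=x,$ $X_i\le x$ for $i<k$ and $X_i\ge x$ for $i>k.$
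\end{definition}

James et al.\ \cite{jlp} found a transient walk with only finitely many cutpoints. For $p_k\ge1/2,$ Cs\'aki et al.\ \cite{cfr} showed that the number of cutpoints is governed by the series $\sum1/(D(n)\log n).$ Their divergent part assumes that
\begin{equation}\label{tech}
 D(n)\le\delta n\log n\quad\text{for some $\delta>0$ and all large $n$}
\end{equation}
and, as noted in \cite[Remark 1]{ww}, that $D(n)$ is increasing. They asked whether the same series governs the following sets.

\begin{definition}
Let $C_w$ be the set of weak cutpoints. For $A,B\subseteq\{1,2,\dots\},$ let
\[
 C(A,B)=\{x\in\mathbb Z_+:\ \xi(x)\in A,\ \xi(x,\uparrow)\in B\}.
\]
We omit the braces around a singleton, so that $C(1,1)$ is the set of strong cutpoints.
\end{definition}

Wang and Wang \cite[Theorem 1]{ww} gave a positive answer when $\rho_k$ is eventually increasing and tends to $1,$ assuming also \eqref{tech} in the divergent part. They compute the joint law of the local and upcrossing times at two sites, estimate the resulting correlations, and apply a second moment version of the Borel--Cantelli lemma. Wang \cite{w} treats branching processes with immigration by the same scheme. For results on cutpoints of more general processes, see Lo et al.\ \cite{lmw} and Halberstam and Hutchcroft \cite{hh}.

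The purpose of this paper is to give a direct proof of the theorem of Wang and Wang, in the following stronger form.

\begin{theorem}\label{main}
Suppose that $\inf_{k\ge1}\rho_k>0$ and that $\rho_k\le1$ for all large $k.$ If
\begin{equation}\label{ser}
 \sum_{n=2}^\infty\frac1{D(n)\log n}
\end{equation}
converges, then almost surely the following sets are all finite:
\begin{itemize}
\item[{\rm(i)}] $C(A,a),$ for $a\ge1$ and $\emptyset\ne A\subseteq\{a,a+1,\dots\};$
\item[{\rm(ii)}] $C(a,B),$ for $a\ge1$ and $\emptyset\ne B\subseteq\{1,\dots,a\};$
\item[{\rm(iii)}] $C_w.$
\end{itemize}
If \eqref{ser} diverges, then almost surely they are all infinite.
\end{theorem}

\begin{remark}
A positive sequence which eventually increases to $1$ satisfies both hypotheses. Thus Theorem \ref{main} contains \cite[Theorem 1]{ww}, and shows that \eqref{tech} is unnecessary. The limit distributions obtained in \cite{ww} for a particular walk are not considered here.
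\end{remark}

The same proof removes \eqref{tech} from the criterion of Cs\'aki et al., as they expected in \cite[Remark 3]{cfr}, and confirms their Conjecture 1.1.

\begin{corollary}\label{cor}
Suppose that $p_k\ge1/2$ for all $k.$ Then the numbers of cutpoints and of strong cutpoints are almost surely both finite if \eqref{ser} converges, and almost surely both infinite otherwise.
\end{corollary}

\begin{remark}
We record the sources of the ideas. Conditioning on the last cutpoint is due to James et al.\ \cite{jlp}, and our convergent part for cutpoints is the argument of \cite{jlp,cfr} without the dyadic blocks. The point here is that the resulting identity also gives the divergent part, with probability one at once. Summing such an identity against a weight of bounded potential is a standard device of potential theory; compare Lamperti \cite{lam} and Benjamini et al.\ \cite{bpp}. Halberstam and Hutchcroft \cite{hh} prove, by a longer argument for general chains, a test for infinitely many cut times which is close to Proposition \ref{cut}(ii) below. They also discard potential cutpoints of very small probability. Finally, Section \ref{s4} is a version of the familiar principle that an event which is repeatedly given a fixed chance must occur. It uses the representation of a Markov chain by stacks, as in Wilson \cite{wil} and \cite[Section 2]{jlp}.
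\end{remark}

\noindent{\bf Outline of the paper.} Section \ref{s2} contains the exit probabilities and an elementary estimate. We prove the criterion for cutpoints in Section \ref{s3} and compare the different kinds of sites in Section \ref{s4}. Theorem \ref{main} and Corollary \ref{cor} are deduced in Section \ref{s5}.

\medskip
\noindent{\it Notations:} $T_y$ denotes the first time at which $X$ hits $y;$ it is almost surely finite. In Sections \ref{s2}--\ref{s4} the walk is assumed to be transient. Then $X_n\to\infty,$ so $x$ is a cutpoint exactly when $X$ does not visit $x$ after time $T_{x+1}.$

\section{Auxiliary results}\label{s2}

\subsection{Exit probabilities}
Put $r_0=1,$ $r_x=\rho_1\cdots\rho_x$ and $t_x=\sum_{i\ge x}r_i.$ Then $t_x$ decreases to $0$ and $D(x)=t_x/r_x.$ Since $p_zt_{z+1}+q_zt_{z-1}=t_z$ for $z\ge1,$ optional stopping gives the gambler's ruin formula
\begin{equation}\label{ruin}
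 \PP(X\text{ hits $y+1$ before }x\mid X_0=x+1)=\frac{r_x}{t_x-t_{y+1}},\quad 0\le x\le y.
\end{equation}
Letting $y\to\infty,$ we see that $x$ is a cutpoint with probability $1/D(x).$

\subsection{An elementary estimate}
For $0\le x\le y,$ write
\[
 K(x,y)=\frac{r_x}{t_x-t_{y+1}}-\frac1{D(x)}=\frac{r_x\,t_{y+1}}{t_x(t_x-t_{y+1})}.
\]
The next lemma is used only for the divergent part.

\begin{lemma}\label{est}
Let $G=\{x\ge2:\ D(x)\le x^2\text{ and }t_{x^2}\le t_x/2\}.$ Then
\begin{gather}
 \sum_{x\ge2,\ x\notin G}\frac1{D(x)\log x}<\infty,\label{bad}\\
 \sum_{x\in G,\ x\le y}\frac{K(x,y)}{\log x}\le10,\quad y\ge2.\label{pot}
\end{gather}
\end{lemma}

\begin{proof}
The sites with $D(x)>x^2$ contribute a finite amount to \eqref{bad}. Consider next the sites $x\in[2^{2^j},2^{2^{j+1}})$ with $t_{x^2}>t_x/2,$ where $j\ge0.$ If $v$ is the first of them, they all lie in $[v,v^2),$ so they contribute at most
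\[
 \sum_{x=v}^{v^2-1}\frac{r_x}{t_x\log x}\le\frac{t_v-t_{v^2}}{t_{v^2}\log v}<\frac1{2^j\log2}.
\]
Summing over $j,$ we get \eqref{bad}.

To prove \eqref{pot}, fix $z\le y.$ The function $f(s)=t_{y+1}/(s(s-t_{y+1}))$ is decreasing for $s>t_{y+1},$ so for $x<z$ we have $K(x,y)=r_xf(t_x)\le\int_{t_{x+1}}^{t_x}f(s)\,ds.$ Also $K(z,y)\le1,$ because $t_z-t_{y+1}\ge r_z.$ Hence
\[
 \sum_{x\le z}K(x,y)\le1+\int_{t_z}^\infty f(s)\,ds=1+\log\frac{t_z}{t_z-t_{y+1}}.
\]
If $z\in G,$ the last logarithm is at most $\log D(z)\le2\log y.$ If moreover $z\le\sqrt y,$ then $t_{y+1}\le t_{z^2}\le t_z/2$ and it is at most $\log2.$ Now split the sum in \eqref{pot} into $x\le\sqrt y$ and $x>\sqrt y.$ Taking for $z$ the largest index in each nonempty part, we bound the sum by
\[
 \frac{1+\log2}{\log2}+\frac{1+2\log y}{\log\sqrt y}\le5+\frac3{\log2}<10.\qedhere
\]
\end{proof}

\section{A criterion for cutpoints}\label{s3}

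\begin{proposition}\label{cut}
{\rm(i)} If \eqref{ser} converges and $\rho_k\le1$ for all large $k,$ then almost surely there are finitely many cutpoints.

{\rm(ii)} If \eqref{ser} diverges, then almost surely there are infinitely many cutpoints.
\end{proposition}

\begin{proof}
Let $L_n$ be the largest cutpoint in $[0,n],$ with $L_n=-1$ if there is none. Then $L_n$ increases to a limit $L,$ which is infinite exactly when there are infinitely many cutpoints.

Let $0\le x\le y\le n.$ The event $\{L_n=y\}$ is determined by the path after time $T_{y+1}.$ On this event, $x$ is a cutpoint if and only if the walk avoids $x$ between the times $T_{x+1}$ and $T_{y+1}.$ Since $L_n\ge x$ whenever $x$ is a cutpoint, the strong Markov property and \eqref{ruin} give
\begin{equation}\label{id}
 \frac1{D(x)}=\sum_{y=x}^n\PP(L_n=y)\,\frac{r_x}{t_x-t_{y+1}},\quad 0\le x\le n.
\end{equation}
Both parts follow on dividing \eqref{id} by $\log x$ and summing over $x.$

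(i) Take $m\ge2$ so large that $\rho_k\le1$ for $k>m.$ For $m\le x\le y,$ we have $t_x-t_{y+1}=r_x+\dots+r_y\le(y-x+1)r_x.$ Thus, for $n\ge2m,$
\[
 \sum_{x=m}^\infty\frac1{D(x)\log x}
 \ge\sum_{y=2m}^n\frac{\PP(L_n=y)}{\log y}\sum_{x=m}^y\frac1{y-x+1}
 \ge\frac12\,\PP(L_n\ge2m),
\]
because the inner sum is at least $\log(y-m+2)\ge\log\sqrt y.$ Letting $n\to\infty$ and then $m\to\infty,$ we get $\PP(L=\infty)=0.$

(ii) Subtracting $\PP(L_n\ge x)/D(x)$ from both sides of \eqref{id}, we obtain
\[
 \frac{\PP(L_n<x)}{D(x)}=\sum_{y=x}^n\PP(L_n=y)K(x,y).
\]
As $L_n\le L,$ it follows from \eqref{pot} that for every $n\ge2,$
\[
 \sum_{x\in G,\ x\le n}\frac{\PP(L<x)}{D(x)\log x}
 \le\sum_{y=2}^n\PP(L_n=y)\sum_{x\in G,\ x\le y}\frac{K(x,y)}{\log x}\le10.
\]
But $\sum_{x\in G}1/(D(x)\log x)=\infty$ by \eqref{bad}, and $\PP(L<x)$ increases to $\PP(L<\infty)$ as $x\to\infty.$ Therefore $\PP(L<\infty)=0.$
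\end{proof}

\section{Local times, upcrossing times and weak cutpoints}\label{s4}

All the sets in Theorem \ref{main} are controlled by one sequence. For $y\ge1,$ let
\[
 N_y=\text{the number of steps from $y$ to $y-1$ after time }T_{y+1}.
\]
By the definition of a weak cutpoint, and since each step from $y+1$ to $y$ is preceded by its own step from $y$ to $y+1,$ we have
\begin{equation}\label{N}
 y\in C_w\iff N_y=0,\qquad N_{y+1}\le\xi(y,\uparrow)\le\xi(y).
\end{equation}
So if $N_y\to\infty,$ all these sets are finite. The following proposition is a converse.

\begin{proposition}\label{tr}
Fix integers $a\ge b\ge1.$ Suppose that for some $\ve>0,$ we have $p_z\ge\ve$ and $q_z\ge\ve$ for all $z\ge1.$ Then $N_y\to\infty$ almost surely on the event that $C(a,b)$ is finite. For $a=b=1,$ the bound on $q_z$ is not needed.
\end{proposition}

\begin{proof}
Fix $k\ge1$ and $y\ge3.$ By the strong Markov property, we may generate the walk after time $T_{y+1}$ as follows. Independently of the past, place at each site $z$ an infinite stack of arrows. The arrows are all independent, and those at $z$ point up with probability $p_z$ and down otherwise. At each visit to a site, the walk follows the top arrow there and removes it. Consider three events.
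\begin{itemize}
\item[$E_y$:] Starting at time $T_{y-2},$ the walk makes $a-b$ round trips $y-2\to y-3\to y-2,$ then $b-1$ round trips $y-2\to y-1\to y-2,$ and then three steps up, arriving at $y+1.$
\item[$H_y$:] The first $k$ arrows in the stack at $y-1$ point up.
\item[$F_y$:] $N_y\le k,$ and $C(a,b)$ has no element greater than $y.$
\end{itemize}
The event $E_y$ prescribes $2a+1$ steps, so $\PP(E_y)\PP(H_y)\ge\ve^{2a+1+k}.$ If $a=b=1,$ all the prescribed steps are upward, and this uses only the bound on $p_z.$

These events are independent. Indeed, $E_y$ depends on the path up to time $T_{y+1},$ and $H_y$ on the stack at $y-1.$ The event $F_y$ depends on the steps taken from the sites $z\ge y$ after time $T_{y+1}.$ These steps are determined by the stacks at the sites $z\ge y,$ because after each step from $y$ to $y-1$ the walk almost surely returns to $y,$ using only arrows below $y$ in the meantime.

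On $E_y,$ the site $y-2$ is visited $a$ times and upcrossed $b$ times before $T_{y+1}.$ On $H_y\cap F_y,$ it is never visited after $T_{y+1},$ since each of the at most $k$ steps down to $y-1$ is immediately reversed. Hence on $E_y\cap H_y\cap F_y$ we have $y-2\in C(a,b),$ and $M:=\sup C(a,b)$ lies in $[y-2,y].$ Consequently,
\[
 \ve^{2a+1+k}\sum_{y\ge3}\PP(F_y)\le\sum_{y\ge3}\PP(y-2\le M\le y)\le3.
\]
By the Borel--Cantelli lemma, almost surely only finitely many $F_y$ occur. If $C(a,b)$ is finite, this means that $N_y>k$ for all large $y.$ Since $k$ is arbitrary, the proposition is proved.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s5}

If $X$ is recurrent, then $D\equiv\infty$ and the series \eqref{ser} vanishes. The walk crosses every edge infinitely often, so none of the sets in (i)--(iii) contains a positive site, and the theorem holds. Assume now that $X$ is transient. The numbers $\rho_k$ are bounded away from $0$ and $\infty,$ so Proposition \ref{tr} applies to all $a\ge b\ge1.$ The assertions below hold almost surely.

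Suppose that \eqref{ser} converges. By Proposition \ref{cut}(i), there are finitely many cutpoints, so $C(1,1)$ is finite. Proposition \ref{tr} gives $N_y\to\infty,$ and by \eqref{N} all the sets in (i)--(iii) are finite.

Suppose that \eqref{ser} diverges. By Proposition \ref{cut}(ii), there are infinitely many cutpoints. Every cutpoint $y\ge1$ has $N_y=0,$ so $C_w$ is infinite and $N_y\not\to\infty.$ By Proposition \ref{tr}, $C(a,b)$ is infinite for all $a\ge b\ge1.$ Each set in (i) or (ii) contains a set of this form, and is therefore infinite. This proves Theorem \ref{main}. \hfill$\Box$

\medskip
\noindent{\it Proof of Corollary \ref{cor}.} The recurrent case is as above. In the transient case, if \eqref{ser} converges, we apply Proposition \ref{cut}(i) and note that strong cutpoints are cutpoints. If it diverges, then $N_y=0$ infinitely often by Proposition \ref{cut}(ii), and Proposition \ref{tr} with $a=b=1$ and $\ve=1/2$ shows that $C(1,1)$ is infinite. \hfill$\Box$

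\end{document}
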